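\documentclass[onecolumn,10pt,aps,prl,amsmath,amssymb]{revtex4-2}
\newcommand{\dd}{\text d}
\newcommand{\mg}{\text{mg}}
\newcommand{\alg}{\text{alg}}

\begin{document}
\title{Threshold Energy of Weakly Mixed Spherical Spin Glasses without an Aging Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energies predicted for gradient flow in mixed spherical spin glasses rest on assumptions about aging and on a rule for choosing among asymptotic solutions. We dispense with both for mixtures at distance $\epsilon$ from a pure $p$-spin model with $p\geq3$. Starting from the finite-time dynamical equations, we prove that the flow ends at or below the marginal one-step energy $E_1$, up to $o(\epsilon)$. The landscape bound known so far exceeds $E_1$ by order $\sqrt\epsilon$. If the added interactions have order above $p/2$, we also prove that the energy equals $E_1+o(\epsilon)$ throughout a diverging window of times. In this window it lies strictly above the algorithmic bound, and the response has a single effective temperature. The matching lower bound at infinite time remains open.
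\end{abstract}
\maketitle

\textit{Introduction.---}
A pure spherical $p$-spin model has marginal minima at one energy only, and relaxation stops there~\cite{CK}. Sellke proved this for Langevin dynamics in the limit of low temperature~\cite{Sellke}. In a mixed model the marginal minima fill a range of energies, so marginality does not decide where the dynamics ends. Numerical studies have found a dependence on the initial temperature~\cite{FFR}, persistent memory, and extrapolated energies above the conventional threshold~\cite{FZ,CR}.

Lang, Citro, Leuzzi, and Ricci-Tersenghi recently proposed the asymptotic energy for all $(2+s)$ and $(3+s)$ models~\cite{LCLR}. Their construction assumes that time scales compose ultrametrically, that each scale is locally equilibrated, and that the flow selects the stable solution of highest energy. Close to a pure model with $p\geq3$, it gives the marginal one-step energy $E_1$.

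The rigorous results are much coarser. Stable algorithms cannot go below the algorithmic bound $E_\alg$~\cite{HSLip}, which is attained by the algorithms of Refs.~\cite{Subag,AMS}. In the other direction, low-temperature Langevin dynamics descends at least to the top of the energy range allowed by the Kac--Rice count of minima~\cite{Sellke,AB,HSTop}. As noted in Ref.~\cite{Sellke}, these bounds do not match in a mixed model. For a mixing fraction $\epsilon$ they differ by order $\sqrt\epsilon$, whereas the mixture shifts $E_1$ by only $O(\epsilon)$.

Here we derive the order-$\epsilon$ term of $E_1$ from the dynamics, with none of the three assumptions. It is an upper bound on the final energy, and it is the actual energy on a long plateau. To our knowledge, this is the first proof that resolves the threshold formula in a genuinely mixed model.

\textit{Model and dynamical equations.---}
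We consider the covariance function
\begin{equation}
f(q)=(1-\epsilon)q^p+\epsilon g(q),\qquad g(q)=\sum_{r\geq2}g_rq^r ,
\end{equation}
where $p\geq3$ and $g$ is a fixed polynomial with $g_r\geq0$ and $g(1)=1$. For gradient flow from a random configuration, the large-$N$ correlation and response obey~\cite{CHS,CK,BDG}
\begin{equation}\label{eq:DMFT}
\begin{split}
\partial_tC(t,t')&=-\mu(t)C(t,t')+\int_0^t\dd u\,\Sigma(t,u)C(u,t')+\int_0^{t'}\dd u\,f'(C(t,u))R(t',u),\\
\partial_tR(t,t')&=-\mu(t)R(t,t')+\int_{t'}^t\dd u\,\Sigma(t,u)R(u,t'),
\end{split}
\end{equation}
for $t\geq t'$. Here $\Sigma=f''(C)R$, $C$ is symmetric, and $C(t,t)=R(t,t)=1$. All results below concern the solution of these equations, which are also the starting point of Ref.~\cite{LCLR}.

The fluctuation--dissipation plot at time $t$ is encoded in the measure $\nu_t$ defined by
\begin{equation}
\int\phi\,\dd\nu_t=\int_0^t\dd u\,R(t,u)\,\phi(C(t,u)).
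\end{equation}
It determines the energy and the Lagrange multiplier,
\begin{equation}\label{eq:Emu}
E(t)=-\int f'\,\dd\nu_t,\qquad \mu(t)=\int\bigl[f'(c)+cf''(c)\bigr]\dd\nu_t .
\end{equation}
The energy decreases to a limit $E_\infty$. The marginal one-step solution corresponds to
\begin{equation}
\dd\nu_\mg=\Bigl[\frac{\delta(c-1)}{\sqrt{f''(1)}}+X_\mg\Bigr]\dd c,\qquad
X_\mg=\frac{\sqrt{f''(1)}}{f'(1)}-\frac1{\sqrt{f''(1)}} .
\end{equation}
Inserted in Eq.~\eqref{eq:Emu}, it gives $\mu_\mg=2\sqrt{f''(1)}$ and $E_1=-f'(1)/\sqrt{f''(1)}-X_\mg$. We write $\nu_\star$ for $\nu_\mg$ at $\epsilon=0$. The algorithmic bound and the distance from it are
\begin{equation}
E_\alg=-\int_0^1\dd c\,\sqrt{f''(c)},\qquad \Gamma(t)=E(t)-E_\alg .
\end{equation}

\textit{Energies of weakly mixed models.---}
Our result is the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $\epsilon\to0$ at fixed $p\geq3$ and $g$.}

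\noindent\emph{(a) For every $g$,}
\begin{equation}
E_\infty\leq E_1+o(\epsilon).
\end{equation}
\emph{(b) Suppose that every order $r$ present in $g$ satisfies $r>p/2$. Then, uniformly for}
\begin{equation}\label{eq:window}
t_-\equiv\epsilon^{-2}|\ln\epsilon|^3\leq t\leq t_+\equiv\epsilon^{-15/7},
\end{equation}
\emph{the energy is $E(t)=E_1+o(\epsilon)$, and $c^{p-1}\dd\nu_t$ converges weakly to $c^{p-1}\dd\nu_\star$.}
\medskip

The last statement says that the fluctuation--dissipation plot becomes a straight line on $0<c<1$. A single effective temperature is thus a conclusion. The exponents in Eq.~\eqref{eq:window} are not optimized.

For $g=q^s$ with $s>p/2$, expanding $E_1$ and $E_\alg$ gives the height of the plateau,
\begin{equation}
E(t)-E_\alg=\frac{(p-2)(s-p)^2}{p\,(2s-p)\sqrt{p(p-1)}}\,\epsilon+o(\epsilon).
\end{equation}

In the phase diagrams of Ref.~\cite{LCLR}, both parts apply to the edge $\lambda\to1$ of every $(3+s)$ model, including the reentrant one-step phase. Part (a) also applies to the edge $\lambda\to0$ of every $(2+s)$ and $(3+s)$ model. Part (b) applies there to the $(2+3)$, $(3+4)$, and $(3+5)$ models.

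\textit{From the response to the energy.---}
Let $\Delta(c)=\sum_rg_r\,r(r-p)c^{r-1}$. Since $f'+cf''=pf'+\epsilon\Delta$, Eq.~\eqref{eq:Emu} gives
\begin{equation}\label{eq:Euler}
pE(t)=-\mu(t)+\epsilon\int\Delta\,\dd\nu_t .
\end{equation}
The same relation holds for $\nu_\mg$. Subtracting it, we obtain
\begin{equation}\label{eq:master}
p\,[E(t)-E_1]=\mu_\mg-\mu(t)+\epsilon\int\Delta\,\dd(\nu_t-\nu_\star)+O(\epsilon^2).
\end{equation}
We therefore need $\mu$ to accuracy $o(\epsilon)$, but $\nu_t$ only to accuracy $o(1)$. The difficulty is that the times involved diverge as $\epsilon\to0$, so continuity at fixed $t$ is of no use.

We control $\nu_t$ with the kernel $Q_\alpha$ that solves
\begin{equation}\label{eq:Q}
Q_\alpha(t,t')=\alpha\,m(t)m(t')+\int_0^t\!\dd u\int_0^{t'}\!\dd w\,R(t,u)f'(Q_\alpha(u,w))R(t',w),
\end{equation}
where $m(t)=R(t,0)=C(t,0)$ and $0\leq\alpha\leq1$. It describes two copies of the flow whose initial conditions have overlap $\alpha$. Such copies are a standard probe of chaos~\cite{SCS}. Huang and Sellke used them to show that Langevin dynamics avoids gapped minima~\cite{HSWell}, and obtained the algorithmic bound from a continuous hierarchy of correlated instances~\cite{HSLip}. We combine these ideas within Eq.~\eqref{eq:DMFT}, where they turn $\Gamma(t)$ into an exact sum of squares.

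Write $q_\alpha(t)=Q_\alpha(t,t)$. When $\Gamma$ is small at two times $t$ and $u$, the sum of squares implies
\begin{equation}\label{eq:key}
Q_\alpha(t,u)\leq\min\Bigl\{\frac{q_\alpha(t)}{C(t,u)},\,C(t,u)\Bigr\}+o(1).
\end{equation}
This inequality has the sign needed in Eq.~\eqref{eq:master}, whether the added interactions are of higher or lower order than $p$, and it yields part (a). It is strict only if the flow has discarded part of the configuration it had at time $u$. We show that such times carry appreciable response only after a very long trajectory, which the available energy cannot sustain before $t_+$. This yields part (b). The proofs are in the End Matter.

\textit{Comparison with the landscape.---}
In this paragraph $f'$ and $f''$ are evaluated at $q=1$, and $V=f''+f'-f'^2$ is the variance of the interaction order. It is of order $\epsilon$ unless $g=q^p$. In the annealed count, marginal minima are most numerous at $E_{\text{maj}}=-2f'\sqrt{f''}/(f'+f'')$. The energy guaranteed for low-temperature Langevin dynamics is~\cite{Sellke,AB,HSTop}
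\begin{equation}
E_{\text{maj}}+\frac{\sqrt{V\,[(f''+f')\ln(f''/f')-2(f''-f')]}}{f'+f''},
\end{equation}
which exceeds $E_1$ by order $\sqrt\epsilon$. On the other hand,
\begin{equation}
E_1=E_{\text{maj}}-\frac{(f''-f')\,V}{f'\sqrt{f''}\,(f'+f'')}.
\end{equation}
By part (a), gradient flow ends strictly below $E_{\text{maj}}$ for small $\epsilon>0$. For weak mixtures this proves Kent-Dobias's suggestion that $E_{\text{maj}}$ bounds gradient descent from above~\cite{KD}.

\textit{Discussion.---}
Part (a) establishes one half of the selection rule of Ref.~\cite{LCLR} to first order in $\epsilon$: the flow does not stop before it reaches the one-step solution. The proof allows for persistent memory. If strong ergodicity breaking~\cite{FZ,CR} leaves the flow above the threshold in these models, the excess is $o(\epsilon)$. The memory itself obeys $\limsup_tC(t,0)=O(\epsilon^{1/p})$ under the hypothesis of part (b), by Eqs.~\eqref{eq:memory} and \eqref{eq:decay}. Part (b) shows that the flow then stays at the predicted energy for a diverging time.

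These results fall short of proving the phase diagram of Ref.~\cite{LCLR}. They are first order in $\epsilon$ and do not reach the multi-step or continuous phases. After $t_+$ we know only that $E_\alg\leq E(t)\leq E_1+o(\epsilon)$. Excluding a further, much slower descent remains open.

\section*{End Matter}

We take $0<\epsilon\leq1/2$, so the coefficient of $c^{p-2}$ in $f''$ is at least one. The letters $K$ and $k$ denote large and small positive constants. They may depend on $p$, $g$, and parameters declared fixed, but not on $\epsilon$ or on any time. Functions and products of kernels are taken entrywise. The exception is $RAR^T$, which denotes the double integral in Eq.~\eqref{eq:Q} with $A$ in place of $f'(Q_\alpha)$. We abbreviate positive semidefinite as PSD.

\textit{Positivity and dissipation.---}
Picard iteration gives a unique local solution of Eq.~\eqref{eq:DMFT}, and the bounds $0<C\leq1$ and $0\leq\mu\leq K$ found below make it global. Solving the linear equation for $C$ gives $C=mm^T+Rf'(C)R^T$. As long as $C\geq0$, the response is positive, and then $C\geq mm^T>0$. Both functions therefore stay positive.

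Iterate Eq.~\eqref{eq:Q} starting from zero. By the Schur product theorem, each iterate is a polynomial in $\alpha$ whose coefficients are PSD kernels with nonnegative entries. The iterates increase coefficientwise and are bounded by $C$. At $\alpha=1$ their limit is $C$, by Gronwall's inequality. Hence $Q_\alpha$ and $f'(Q_\alpha)$ are power series with coefficients of the same kind. They increase with $\alpha$ both entrywise and in the PSD order. In particular, $C$ is PSD, $C\leq1$, and $q_\alpha(t)$ increases continuously from $0$ to $1$.

We use one construction repeatedly. Given a PSD kernel $A$ and a number $a\geq0$, choose Hilbert-space vectors $\eta(u)$ with Gram kernel $A$ and a unit vector $e$ orthogonal to them. Set $x(t)=\sqrt a\,m(t)e+\int_0^t\dd u\,R(t,u)\eta(u)$. This has Gram kernel $a\,mm^T+RAR^T$ and satisfies
\begin{equation}\label{eq:vec}
\dot x=-\mu x+\eta+\int_0^t\dd u\,\Sigma(t,u)x(u),\qquad
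\langle x(t),\eta(t')\rangle=\int_0^t\dd u\,R(t,u)A(u,t').
\end{equation}
If $A$ is a sum of PSD kernels, we may take $\eta$ to be an orthogonal sum.

With $a=1$ and $A=f'(C)$, the path $x(t)$ has Gram kernel $C$, and $-E=\langle x,\eta\rangle$. Differentiating the second relation in Eq.~\eqref{eq:vec} in both times gives
\begin{equation}\label{eq:diss}
-\dot E=\Bigl\langle\dot x,\ \eta+\int\Sigma x\Bigr\rangle=\langle\dot x,\dot x+\mu x\rangle=|\dot x|^2 .
\end{equation}
Pairing $x$ with the part of $\eta$ that comes from $\epsilon g$ gives
\begin{equation}\label{eq:gsmall}
\epsilon\int g'\,\dd\nu_t\leq\sqrt{\epsilon g'(1)} .
\end{equation}

\textit{The gap as a sum of squares.---}
For $0<\alpha<1$, the kernel $P=\partial_\alpha Q_\alpha$ obeys $P=mm^T+R[f''(Q_\alpha)P]R^T$. The construction with $a=1$ and $A=f''(Q_\alpha)P$ gives vectors $x_\alpha(t)$ with Gram kernel $P$, and vectors $\eta_\alpha(t)$. Define
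\begin{equation}
b_\alpha(t)=\sqrt{f''(q_\alpha(t))},\qquad \xi_\alpha=x_\alpha-\eta_\alpha/b_\alpha .
\end{equation}
Then $|\eta_\alpha/b_\alpha|^2=|x_\alpha|^2=\partial_\alpha q_\alpha$, so $\frac12b_\alpha|\xi_\alpha|^2=b_\alpha\partial_\alpha q_\alpha-\langle x_\alpha,\eta_\alpha\rangle$. By Eq.~\eqref{eq:vec}, integration over $\alpha$ yields
\begin{equation}\label{eq:SOS}
\int_0^{q_\alpha(t)}\!\dd c\,\sqrt{f''(c)}-\int_0^t\dd u\,R(t,u)f'(Q_\alpha(t,u))
=\frac12\int_0^\alpha\dd\beta\,b_\beta(t)\,|\xi_\beta(t)|^2 .
\end{equation}
At $\alpha=1$ the left side is $\Gamma(t)$. Thus $\Gamma\geq0$, and Eq.~\eqref{eq:SOS} lies between $0$ and $\Gamma(t)$ for every $\alpha$. It follows that $\int c^{p-1}\dd\nu_t\leq K$ and $0\leq\mu\leq-KE\leq K$.

Since $|\xi_\alpha|\geq m$ and $q_\alpha\geq\alpha m^2$, Eq.~\eqref{eq:SOS} also gives
\begin{equation}\label{eq:memory}
m(t)^p\leq p\,\Gamma(t).
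\end{equation}
For $t\geq u$, the difference $R(t,0)-R(t,u)R(u,0)$ solves the response equation with zero initial value and a nonnegative source. It is therefore nonnegative. Together with $R(u,0)\geq e^{-Ku}$, this bounds the response to early times:
\begin{equation}\label{eq:early}
\int_0^T\dd u\,R(t,u)\leq Te^{KT}\,[p\,\Gamma(t)]^{1/p},\qquad t\geq T.
\end{equation}

\textit{Marginality from below.---}
We claim that for all large $t$, the interval $[t,2t]$ contains a time at which
\begin{equation}\label{eq:mulow}
\mu\geq\mu_\mg-\gamma,\qquad \gamma=K_0\Bigl[\frac{(\Gamma(t)+1/t)\ln^2t}{t}\Bigr]^{1/3},
\end{equation}
with a constant $K_0$.

Put $L=4\gamma^{-1}\ln t$, which is less than $t$ for large $t$. By Eq.~\eqref{eq:diss}, some subinterval of length $L$ has $\int|\dot x|^2\leq2L\Gamma(t)/t$. Any two times in it satisfy $1-C\leq L^2\Gamma(t)/t\leq16\gamma/K_0^3$. For large $K_0$, this gives $2\sqrt{f''(C)}\geq2B\equiv\mu_\mg-\gamma/2$ on the subinterval.

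Suppose that $\mu<\mu_\mg-\gamma$ throughout it. We compare $R$ with the solution of the response equation with constant coefficients. For a time difference $1\leq\tau\leq L$,
\begin{equation}
R\geq e^{-(\mu_\mg-\gamma)\tau}\,\frac{I_1(2B\tau)}{B\tau}\geq k\,\tau^{-3/2}e^{\gamma\tau/2},
\end{equation}
where $I_1$ is the modified Bessel function. Integrating over $L-1\leq\tau\leq L$ gives $-E\geq k\sqrt t$ at the end of the subinterval. This contradicts $\Gamma\geq0$ and proves the claim.

\textit{Marginality from above.---}
At every time,
\begin{equation}\label{eq:muup}
\mu\leq\mu_\mg+K|\dot x|^{2/3}.
\end{equation}
To prove this, fix $t$ and $h\in(0,1)$, and choose $\alpha$ with $q_\alpha(t)=1-h$. Apply the construction in two orthogonal spaces to obtain $\bar x$ and $z$ with Gram kernels $Q=Q_\alpha$ and $G=C-Q$. Then $x=\bar x+z$ has Gram kernel $C$, and $|\dot z|\leq|\dot x|$. Equation~\eqref{eq:vec} gives
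\begin{equation}\label{eq:tail}
\mu h+\langle\dot z,z\rangle=\int_0^t\dd u\,R(t,u)\bigl[f'(C)-f'(Q)+f''(C)G\bigr](t,u).
\end{equation}

Write $f=\sum_ra_rq^r$ and $\Phi(y)=\bigoplus_r\sqrt{ra_r}\,y^{\otimes(r-1)}$, so that $\langle\Phi(y),\Phi(y')\rangle=f'(\langle y,y'\rangle)$. The vectors $\varphi(u)=\Phi(x(u))-\Phi(\bar x(u))$ have Gram kernel $f'(C)-f'(Q)$. With $D\Phi$ the differential of $\Phi$ and $b=\sqrt{f''(1)}$, set
\begin{equation}
Z=\int_0^t\dd u\,R(t,u)\varphi(u),\qquad Y=D\Phi(x(t))z(t)-\varphi(t),\qquad \zeta=Z-\varphi(t)/b .
\end{equation}
We have $|Z|^2\leq h$ and $|\varphi(t)|^2\leq b^2h$, while Taylor's theorem gives $|Y|\leq Kh$. Moreover,
\begin{equation}
\langle Y,\varphi(u)\rangle=\bigl[f''(C)G-f'(C)+f'(Q)\bigr](t,u),
\end{equation}
which is at most $Kh^2$ for $u=t$. The right side of Eq.~\eqref{eq:tail} therefore equals
\begin{equation}
2\langle Z,\varphi(t)\rangle+\langle Z,Y\rangle\leq2bh-b|\zeta|^2+Kh|\zeta|+Kh^2\leq2bh+Kh^2 .
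\end{equation}
Hence $\mu\leq\mu_\mg+Kh+|\dot x|/\sqrt h$. The choice $h=|\dot x|^{2/3}$ proves Eq.~\eqref{eq:muup} for $0<|\dot x|<1$. The other cases follow from $h\to0$ and from $\mu\leq K$.

\textit{Approach to the algorithmic bound.---}
Let $\bar\epsilon=\sqrt\epsilon$ in general, and $\bar\epsilon=\epsilon$ under the hypothesis of part (b). Then $-pE_\alg\leq\mu_\mg+K\bar\epsilon$. In the first case this follows from $\sqrt{a+a'}\leq\sqrt a+\sqrt{a'}$. In the second it follows from $\sqrt{a+a'}\leq\sqrt a+a'/(2\sqrt a)$, since $c^{1-p/2}g''(c)$ is integrable.

Because $\Delta(c)\leq Kc^{p-1}$, Eq.~\eqref{eq:Euler} now gives $p\Gamma\leq\mu_\mg-\mu+K\bar\epsilon$. Put $d(t)=\bar\epsilon+t^{-1/2}\ln t$. If $\Gamma(t)\leq Ad(t)$ with $A\geq1$, then Eq.~\eqref{eq:mulow} has $\gamma\leq KA^{1/3}d(t)$. As $\Gamma$ decreases, we obtain $\Gamma(2t)\leq KA^{1/3}d(t)\leq Ad(2t)$ for large $A$. By induction,
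\begin{equation}\label{eq:decay}
\Gamma(t)\leq K\bigl(\bar\epsilon+t^{-1/2}\ln t\bigr),\qquad t\geq2 .
\end{equation}

\textit{Rigidity of two late configurations.---}
Take any two times $t$ and $u$. Abbreviate
\begin{equation}
q=q_\alpha(t),\quad q'=q_\alpha(u),\quad Q=Q_\alpha(t,u),\quad \rho=\frac{Q}{\sqrt{qq'}},\quad
\sigma=\sqrt{\Gamma(t)}+\sqrt{\Gamma(u)} .
\end{equation}
For fixed $\kappa>0$, integration over $\alpha$ gives
\begin{equation}\label{eq:rigid}
\int_{q,q'\geq\kappa^2}(1-\rho)\,\dd Q\leq K\sigma .
\end{equation}
To see this, compare the Gram kernels of $x_\alpha$ and $\eta_\alpha/b_\alpha$:
\begin{equation}
\Bigl[1-\frac{f''(Q)}{b_\alpha(t)b_\alpha(u)}\Bigr]\partial_\alpha Q
\leq|\xi_\alpha(t)||x_\alpha(u)|+|x_\alpha(t)||\xi_\alpha(u)| .
\end{equation}
On the range in question $b_\alpha\geq k$. By Eq.~\eqref{eq:SOS} and Cauchy--Schwarz, the right side integrates to at most $K\sigma$. On the left,
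\begin{equation}
b_\alpha(t)b_\alpha(u)\geq f''(\sqrt{qq'})\geq f''(Q)+(qq')^{(p-2)/2}(1-\rho^{p-2}).
\end{equation}
The bracket is thus at least $k(1-\rho)$, which proves Eq.~\eqref{eq:rigid}. Here we used $p\geq3$.

Now suppose that $C=C(t,u)\geq2\kappa$. Take $0<\theta<1/2$ with $\sigma/\theta$ sufficiently small, and put $\omega=\sqrt\theta+\sigma/\theta$. Note that $Q\geq\kappa$ implies $q,q'\geq\kappa^2$. By Eq.~\eqref{eq:rigid}, there is a largest $\alpha_*$ at which $Q\geq\kappa$ and $\rho\geq1-\theta$. Marking values at $\alpha_*$ by a star, the same equation gives
\begin{equation}\label{eq:rest}
C-Q_*\leq K\sigma/\theta .
\end{equation}
In the PSD kernel $Q_{\alpha_*}$, the vector at time $u$ minus $Q_*/q_*$ times the vector at time $t$ has squared norm $q'_*(1-\rho_*^2)\leq2\theta$. This norm can only be smaller for $\alpha\leq\alpha_*$. Consequently, for such $\alpha$ and every time $w$,
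\begin{equation}\label{eq:parallel}
\bigl|Q_\alpha(u,w)-(Q_*/q_*)\,Q_\alpha(t,w)\bigr|\leq\sqrt{2\theta}.
\end{equation}
Taking $w=t$ and using Eq.~\eqref{eq:rest}, we find for all $\alpha$
\begin{equation}\label{eq:profile}
Q=C\min\{q/q_*,1\}+O(\omega),\qquad C^2=q_*q_*'+O(\omega).
\end{equation}
Since $q'_*\leq1$, we obtain the precise form of Eq.~\eqref{eq:key}:
\begin{equation}\label{eq:key2}
-K(\omega+1-q'_*)\leq Q-\min\{q/C,C\}\leq K\omega .
\end{equation}

\textit{Proof of part (a).---}
Consider any sequence with $\epsilon\to0$ and $t\to\infty$. By Eq.~\eqref{eq:decay}, $\Gamma(t)\to0$. Fix $q\in(0,1]$, choose $\alpha$ with $q_\alpha(t)=q$, and define $M_q(c)=\min\{q/c,c\}^{p-1}$. Equations~\eqref{eq:gsmall} and \eqref{eq:SOS} give
\begin{equation}\label{eq:onepoint}
\int_0^t\dd u\,R(t,u)\,Q_\alpha(t,u)^{p-1}\longrightarrow\frac{2\sqrt{p(p-1)}}{p^2}\,q^{p/2}=\int M_q\,\dd\nu_\star ,
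\end{equation}
where the last equality is a direct integration. For $q=1$, this says that $\int c^{p-1}\dd\nu_t\to\int c^{p-1}\dd\nu_\star$.

We compare $Q_\alpha^{p-1}$ with $M_q(C)$ in three regions.
\begin{itemize}
\item Where $C^2\leq q$, we have $Q_\alpha^{p-1}\leq C^{p-1}=M_q(C)$.
\item For fixed $T$, the times $u\leq T$ carry vanishing response, by Eq.~\eqref{eq:early}.
\item The remaining times carry total response at most $K$. For them, Eq.~\eqref{eq:key2} applies with $\kappa=\sqrt q/2$, and $\sigma$ is small for large $T$ by Eq.~\eqref{eq:decay}.
\end{itemize}
Taking the limit along the sequence, then $T\to\infty$, and then $\theta\to0$, we obtain
\begin{equation}\label{eq:order}
\liminf\int M_q\,\dd\nu_t\geq\int M_q\,\dd\nu_\star .
\end{equation}

For $r\geq2$ and $0<c\leq1$, splitting the integral at $q=c^2$ verifies the identity
\begin{equation}\label{eq:repr}
(r-p)c^{r-1}=\frac{p+r-2}{2(p-1)}\Bigl[(r-p)c^{p-1}-\frac{(r-p)^2}{2}\int_0^1\dd q\,q^{(r-p)/2-1}M_q(c)\Bigr].
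\end{equation}
The last term is nonpositive for either sign of $r-p$. Equation~\eqref{eq:order} and Fatou's lemma therefore give
\begin{equation}\label{eq:Delta}
\limsup\int\Delta\,\dd(\nu_t-\nu_\star)\leq0 .
\end{equation}
By Eq.~\eqref{eq:mulow}, for each $\epsilon$ there is a time $t\geq1/\epsilon$ with $\mu(t)\geq\mu_\mg-\epsilon^2$. At these times, Eqs.~\eqref{eq:master} and \eqref{eq:Delta} give $E_\infty\leq E(t)\leq E_1+o(\epsilon)$. This proves part (a).

\textit{Number of distinct configurations.---}
From here on we assume the hypothesis of part (b) and take $t_-/2\leq t\leq2t_+$. By Eq.~\eqref{eq:decay}, $\Gamma(t)\leq K\epsilon$, and $\Gamma\leq d_j\equiv K(\epsilon+j2^{-j/2})$ after time $2^j$.

We first need a triangle estimate. Suppose that $\Gamma\leq d$ at three times $a$, $a'$, and $u$, with $d$ small, and that their mutual correlations are at least $1/2$. Then
\begin{equation}\label{eq:triangle}
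|C(a,u)-C(a',u)|\leq K_1\bigl[1-C(a,a')+d^{1/6}\bigr].
\end{equation}
Indeed, take $\theta=d^{1/3}$, so that $\omega=O(d^{1/6})$, and call the bracket $\Lambda$. Let $\alpha_*$ belong to the pair $(a,a')$. By Eqs.~\eqref{eq:rest} and \eqref{eq:profile}, the numbers $q_{\alpha_*}(a)$, $q_{\alpha_*}(a')$, and $Q_*/q_*$ all equal $1+O(\Lambda)$. Applied to the pair $(a,u)$, Eq.~\eqref{eq:profile} then gives $C(a,u)=Q_{\alpha_*}(a,u)+O(\Lambda)$. The same holds for $a'$. Finally, Eq.~\eqref{eq:parallel} with $w=u$ shows that the two values of $Q_{\alpha_*}$ differ by $O(\Lambda)$.

Fix $\ell\in(0,1/2)$ and a large $T=2^{j_0}$. Cut each interval $[2^j,2^{j+1}]$ with $j\geq j_0$ into consecutive pieces. A piece ends when the correlation with its starting point first falls to $1-\ell^2/32$. Any two configurations in one piece are then at distance at most $\ell/2$. Let $N_j$ be the number of pieces.

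In a complete piece, mark the first times at which this correlation has dropped by successive multiples of $2K_1d_j^{1/6}$. There are at least $kd_j^{-1/6}$ marks. By Eq.~\eqref{eq:triangle}, consecutive marks are at distance at least $d_j^{1/12}$. The piece thus has length at least $kd_j^{-1/12}$.

By Eq.~\eqref{eq:diss}, the whole path over $[2^j,2^{j+1}]$ has length at most $(2^jd_j)^{1/2}$. Hence $N_j\leq1+K2^{j/2}d_j^{7/12}$, and
\begin{equation}\label{eq:S}
S\equiv\sum_{T\leq2^j\leq t}N_j\sqrt{d_j}
\leq K\Bigl[\sqrt\epsilon\,\ln t+\epsilon^{13/12}\sqrt t+\sum_{j\geq j_0}j^{13/12}2^{-j/24}\Bigr].
\end{equation}
For $t\leq2t_+$, the middle term is $O(\epsilon^{1/84})$. Thus $S\to0$ when $\epsilon\to0$ and then $T\to\infty$.

\textit{Response to discarded configurations.---}
Since $(Rf'(C)R^T)(t,t)\leq1$ and all entries are nonnegative, each piece carries response $\int\dd u\,R(t,u)\leq K$. On the $j$th dyadic interval $\sigma\leq2\sqrt{d_j}$, so
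\begin{equation}\label{eq:sigmamass}
\int_T^t\dd u\,R(t,u)\,\sigma\leq KS .
\end{equation}

Fix also $\kappa\leq1/8$, $\theta$, and a constant $A$. Call a time $u\in[T,t]$ \emph{discarded} if, for some $\alpha$,
\begin{equation}
q_\alpha(t)\geq\kappa^2,\qquad q_\alpha(u)\leq1-\ell,\qquad C(t,u)-Q_\alpha(t,u)\leq A\sigma .
\end{equation}
For such $u$ and $\alpha$, Eq.~\eqref{eq:vec} gives
\begin{equation}\label{eq:disc}
\int_0^t\dd w\,R(t,w)\bigl[f'(C)-f'(Q_\alpha)\bigr](w,u)=\int_\alpha^1\dd\beta\,\langle x_\beta(t),\eta_\beta(u)\rangle .
\end{equation}
Insert $x_\beta=\eta_\beta/b_\beta+\xi_\beta$ and use $b_\beta(t)\geq k$. By Eq.~\eqref{eq:SOS}, the right side is at most
\begin{equation}
K\bigl[f'(C)-f'(Q_\alpha)\bigr](t,u)+K\sqrt{\Gamma(t)}\leq K\sqrt{d_j}.
\end{equation}

The integrand on the left of Eq.~\eqref{eq:disc} is nonnegative. The kernel $G=C-Q_\alpha$ is PSD and is dominated by $C$ in the PSD order. For $w$ in the same piece as $u$, we therefore have
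\begin{equation}
G(w,u)\geq G(u,u)-|x(w)-x(u)|\geq\ell/2 ,
\end{equation}
so the bracket is at least $(\ell/2)^{p-1}$. A piece that contains a discarded time thus carries response at most $K\sqrt{d_j}$. All discarded times together carry at most $KS$.

\textit{Proof of part (b).---}
Choose $A$ larger than $K/\theta$, with $K$ from Eq.~\eqref{eq:rest}, and larger than twice the constant in Eq.~\eqref{eq:rigid}. Consider a time $u\geq T$ that is not discarded.

If $C(t,u)\geq2\kappa$, Eq.~\eqref{eq:rest} forces $q'_*>1-\ell$. By Eq.~\eqref{eq:key2},
\begin{equation}\label{eq:equal}
Q_\alpha(t,u)=\min\{q_\alpha(t)/C,C\}+O(\omega+\ell),
\end{equation}
with an implied constant independent of $\ell$ and $\theta$.

If $C(t,u)<2\kappa$, define $\alpha_0$ and $\alpha_1$ by $q_{\alpha_0}(t)=32\kappa^2$ and $q_{\alpha_1}(u)=1/2$. Beyond $\alpha=\max\{\alpha_0,\alpha_1\}$ we have $\rho\leq1/2$, so Eq.~\eqref{eq:rigid} gives $C-Q_\alpha\leq A\sigma$ at that $\alpha$. If $\alpha_1\geq\alpha_0$, the time $u$ would be discarded. Hence $C\leq Q_{\alpha_0}+A\sigma$.

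To use this, let $r$ be $p$ or an order present in $g$. Let $\eta^r_\alpha$ be the part of $\eta_\alpha$ that comes from $a_rq^r$, and put
\begin{equation}
J=\int_0^{\alpha_0}\dd\alpha\,\frac{|\eta_\alpha^r(t)|^2}{b_\alpha(t)}
=\int_0^{32\kappa^2}\dd c\,\frac{r(r-1)a_rc^{r-2}}{\sqrt{f''(c)}}\leq Ka_r\kappa .
\end{equation}
The last step uses $r-p/2\geq1/2$. Writing $\langle x_\alpha,\eta^r_\alpha\rangle=|\eta_\alpha^r|^2/b_\alpha+\langle\xi_\alpha,\eta_\alpha^r\rangle$ and integrating over $\alpha$ gives
\begin{equation}
ra_r\int_0^t\dd u\,R(t,u)\,Q_{\alpha_0}(t,u)^{r-1}\leq J+\sqrt{2\Gamma(t)J}\leq Ka_r\sqrt\kappa ,
\end{equation}
because $\Gamma(t)\leq K\epsilon\leq Ka_r$. These constants do not depend on $\kappa$. Combining this with Eqs.~\eqref{eq:early} and \eqref{eq:sigmamass} and the bound on discarded times, we obtain
\begin{equation}\label{eq:smallc}
\limsup_{\epsilon\to0}\int_{c<2\kappa}c^{r-1}\,\dd\nu_t\leq K\sqrt\kappa .
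\end{equation}

Now take the limits in the order $\epsilon\to0$, $T\to\infty$, $(\ell,\theta)\to0$, and $\kappa\to0$. Equations~\eqref{eq:onepoint}, \eqref{eq:equal}, and \eqref{eq:smallc} give $\int M_q\,\dd\nu_t\to\int M_q\,\dd\nu_\star$ for every $q$. By Eq.~\eqref{eq:repr} and dominated convergence, all moments $\int c^{r-1}\dd\nu_t$ with $r\geq p$ converge to those of $\nu_\star$. This is the asserted weak convergence. Equation~\eqref{eq:smallc} extends the convergence to the lower orders present in $g$.

The argument applies to any sequence of times in $[t_-/2,2t_+]$. Equation~\eqref{eq:master} therefore becomes, uniformly on this interval,
\begin{equation}
p\,[E(t)-E_1]=\mu_\mg-\mu(t)+o(\epsilon).
\end{equation}

Finally, let $t_-\leq t\leq t_+$. By Eq.~\eqref{eq:mulow}, some $t'\in[t/2,t]$ has $\mu(t')\geq\mu_\mg-K\epsilon|\ln\epsilon|^{-1/3}$. By Eq.~\eqref{eq:diss}, some $t''\in[t,2t]$ has $|\dot x|^2\leq K\epsilon/t$, and Eq.~\eqref{eq:muup} then gives $\mu(t'')\leq\mu_\mg+K\epsilon/|\ln\epsilon|$. Since the energy decreases,
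\begin{equation}
E_1-o(\epsilon)\leq E(t'')\leq E(t)\leq E(t')\leq E_1+o(\epsilon).
\end{equation}
This proves part (b).

\end{document}
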